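\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}

\title[Generic singularities; a short proof]{Generic singularities of mean curvature flow; a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi proved that any self-shrinker other than a sphere, a cylinder, or a plane can be perturbed so that its entropy goes down. We give a short, self-contained proof of their theorem, in all dimensions and under the same hypotheses.

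The key is that the perturbation can be written down explicitly in terms of the length of the second fundamental form. The proof uses no spectral theory and does not pass through mean convexity. A one-line comparison for bi-Lipschitz maps takes care of the supremum over centers and scales in the entropy.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A basic question about mean curvature flow (MCF) is which of its singularities persist when the initial hypersurface is perturbed. By Huisken's monotonicity formula, \cite{H2}, \cite{I}, singularities are modelled on \emph{self-shrinkers}. These are the hypersurfaces $\Sigma\subset\RR^{n+1}$ whose mean curvature $H$ and unit normal $\nn$ satisfy
\begin{equation}\label{e:shrinker}
H=\frac{\langle x,\nn\rangle}{2}\,.
\end{equation}
The standard examples are the products $\Sp^k\times\RR^{n-k}$ for $0\le k\le n$. Here $\Sp^k\subset\RR^{k+1}$ is the sphere of radius $\sqrt{2k}$ about the origin, and $k=0$ stands for a hyperplane through the origin. There are many others, beginning with Angenent's torus, \cite{A}.

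In \cite{CM}, Colding and Minicozzi showed that all of the others can be perturbed away. Their tool was the \emph{entropy} $\lambda$. For a center $y\in\RR^{n+1}$, a scale $t>0$, and a hypersurface $\Gamma$, set
\begin{equation}\label{e:F}
\rho_{y,t}(x)=(4\pi t)^{-\frac n2}\,\e^{-\frac{|x-y|^2}{4t}}\,,\quad
F_{y,t}(\Gamma)=\int_\Gamma\rho_{y,t}\,,\quad
\lambda(\Gamma)=\sup_{y,t}F_{y,t}(\Gamma)\,.
\end{equation}
Entropy is scale invariant and cannot increase along the flow. Thus a flow never develops a singularity whose model has more entropy than the initial hypersurface. For surfaces, their result is the following:

\begin{Thm}\label{t:R3}
(\cite{CM}, theorem 0.7.) Let $\Sigma\subset\RR^3$ be a smooth complete embedded self-shrinker, with $\partial\Sigma=\emptyset$ and polynomial volume growth, other than a plane, a sphere, or a cylinder. Given $m$ and $\epsilon>0$, there is a compactly supported function $u$ on $\Sigma$ with $\|u\|_{C^m}<\epsilon$ whose normal graph has entropy strictly less than $\lambda(\Sigma)$.
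\end{Thm}

\subsection{Higher dimensions}

The main theorem of \cite{CM} holds for every $n$, and our purpose is to give a short proof of it:

\begin{Thm}\label{t:main}
(\cite{CM}, theorem 0.12.) Let $\Sigma\subset\RR^{n+1}$ be a smooth complete embedded self-shrinker, with $\partial\Sigma=\emptyset$ and polynomial volume growth, that is not one of the $\Sp^k\times\RR^{n-k}$. Fix $m$ and $\epsilon>0$.
\begin{enumerate}
\item There is a function $u$ on $\Sigma$ with $\|u\|_{C^m}<\epsilon$ whose normal graph $\tilde\Sigma$ satisfies $\lambda(\tilde\Sigma)<\lambda(\Sigma)$.
\item When $\Sigma$ does not split off a line, $u$ can be chosen with compact support.
\end{enumerate}
Consequently, no tangent flow of a MCF starting at $\tilde\Sigma$ is modelled on $\Sigma$.
\end{Thm}

The original proof has three parts. First, entropy-stability is reduced to a second order condition called $F$-stability; this takes a separate analysis of distant centers, large scales, and small scales. Second, $F$-stability is shown to force $H$ to have a sign. This rests on spectral theory on the non-compact manifold $\Sigma$ and on the almost orthogonality of $H$ to Dirichlet eigenfunctions on large balls. Third, self-shrinkers with $H\ge0$ are classified, extending work of Huisken, \cite{H2}, \cite{H3}, by means of a Schoen-Simon-Yau type $L^4$ curvature estimate and a theorem of Lawson.

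Rimoldi, \cite{R}, simplified the third part by showing that a weighted $L^2$ bound on the second fundamental form $A$ is enough there. Zhu, \cite{Z1}, carried the same three parts over to singular self-shrinkers. As in Theorem \ref{t:main}, only smooth self-shrinkers are considered here.

\subsection{Outline of the proof}

Everything is organized around one quadratic form. With $\rho=\rho_{0,1}$ and $f\in C^\infty_c(\Sigma)$, let
\begin{equation}\label{e:Q}
Q(f)=\int_\Sigma\left(|\nabla f|^2+\left(\tfrac12-|A|^2\right)f^2\right)\rho\,.
\end{equation}
Write $\Sigma_s=\{x+s\,f(x)\,\nn(x)\,|\,x\in\Sigma\}$ for the graph of $sf$. Theorem \ref{t:main} follows at once from the next two theorems, in which $\Sigma$ is any smooth complete embedded self-shrinker with $\partial\Sigma=\emptyset$ and polynomial volume growth.

\begin{Thm}\label{t:lower}
If $\Sigma$ does not split off a line and $Q(f)<0$, then $\lambda(\Sigma_s)<\lambda(\Sigma)$ for all sufficiently small $s\ne0$.
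\end{Thm}

\begin{Thm}\label{t:rigid}
If $Q(f)\ge0$ for all $f\in C^\infty_c(\Sigma)$, then $\Sigma=\Sp^k\times\RR^{n-k}$ for some $k$.
\end{Thm}

There are three points in the proofs:
\begin{itemize}
\item The second variation of $F_{y,t}(\Sigma_s)$ in all of its variables is a multiple of $Q(f)$ minus two squares (Proposition \ref{p:hess}). Hence $f$ need not be an eigenfunction, nor orthogonal to anything.
\item A diffeomorphism that almost preserves distances almost preserves the $F$ functionals, uniformly in the center and the scale (Lemma \ref{l:lip}). This handles at one stroke every $(y,t)$ away from $(0,1)$.
\item Testing $Q\ge0$ on the constant function puts $|A|$ in the weighted $L^2$ space. Testing it on $|A|$ then shows that $A/|A|$ is parallel. The sign of $H$ plays no role.
\end{itemize}
The classifications of mean convex and of $F$-stable self-shrinkers, which are the intermediate steps in \cite{CM}, come out as a corollary (Corollary \ref{c:extra}).

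Several of the ideas are borrowed. Theorems \ref{t:lower} and \ref{t:rigid} can both be deduced from \cite{CM}; it is the route to them that is different. The test function $(|A|^2+\epsilon)^{1/2}$ is the one that Simons, \cite{S}, used to bound the first stability eigenvalue of a minimal hypersurface in a sphere; see also Perdomo, \cite{P}, and Zhu, \cite{Z2}. The closest precedent for self-shrinkers is Rimoldi's argument, which compares $|A|$ with $H$ and so needs $H>0$. The paths in Corollary \ref{c:paths} are from section 7 of \cite{CM}; cf. \cite{KZ}, \cite{Z3}. The second variation formula is also from \cite{CM}, where squares are completed in it under the stronger assumption $Q(f)<-\frac12\int f^2\rho$. Continuity properties of the entropy of closed submanifolds were obtained by compactness arguments in \cite{Mr}, \cite{BS}.

Apart from textbook facts, the proof quotes three results: the properness stated below, Simons' identity \eqref{e:simons0}, and, for the last sentence of Theorem \ref{t:main} only, Huisken's monotonicity.

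\subsection{Conventions and notation}

As in \cite{CM}, hypersurfaces are connected. From now on, \emph{self-shrinker} means a smooth complete embedded solution $\Sigma$ of \eqref{e:shrinker} with no boundary and with polynomial volume growth. By Cheng and Zhou, \cite{CZ}, a complete self-shrinker with polynomial volume growth is proper. Thus $\Sigma$ is a closed subset of $\RR^{n+1}$, and so it has a global unit normal $\nn$. We fix smooth radial cutoff functions $\eta_j$ on $\RR^{n+1}$ with compact support, $0\le\eta_j\le1$, $\eta_j=1$ on $B_j$, and gradient at most $1/j$.

The Euclidean derivative is $D$, while $\nabla$, $\dv$, and $\Delta$ are taken on $\Sigma$, and $v^T$ is the tangential part of a vector $v$. We regard $A$ as the symmetric map $A\,X=D_X\nn$, so that $H=\tr A$; this $A$ has the opposite sign to the one in \cite{CM}. The operator
\begin{equation}
\cL=\Delta-\tfrac12\,\nabla_{x^T}
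\end{equation}
satisfies $\rho\,\cL u=\dv(\rho\,\nabla u)$ on functions. Integrals are over $\Sigma$ unless indicated. Any polynomial times $\rho_{y,t}$ is integrable by the volume growth, which justifies differentiating in $y$ and $t$ under the integral sign.

\section{The $F$ functionals on a self-shrinker}\label{s:F}

We begin with the self-shrinkers that are invariant under translations or dilations.

\begin{Lem}\label{l:split}
Let $\Sigma$ be a self-shrinker.
\begin{enumerate}
\item Suppose that $W\subset\RR^{n+1}$ is a subspace of dimension $n-k<n$ and $\langle v,\nn\rangle\equiv0$ for all $v\in W$. Then $\Sigma=\Sigma'\times W$ for a self-shrinker $\Sigma'\subset W^\perp=\RR^{k+1}$.
\item If $H\equiv0$, then $\Sigma$ is a hyperplane through the origin.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\Sigma$ is a closed set, it is preserved by the flow of any ambient vector field tangent to it. In (1) this gives the splitting, and $\Sigma'$ inherits all of the standing assumptions from $\Sigma$. In (2), $x$ is tangent to $\Sigma$ by \eqref{e:shrinker}, so $\Sigma$ is dilation invariant. Hence it contains $0$ and equals its tangent plane there.
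\end{proof}

\subsection{Varying the center and the scale}

Set $g(y,t)=F_{y,t}(\Sigma)$, and define a function $\psi_{y,t}$ on $\Sigma$ by
\begin{equation}\label{e:psi}
\psi_{y,t}=H-\frac{\langle x-y,\nn\rangle}{2t}=\left(1-\frac1t\right)H+\frac{\langle y,\nn\rangle}{2t}\,.
\end{equation}
Note that $\psi_{0,1}\equiv0$. All that we need to know about $g$ is contained in the next formula.

\begin{Lem}\label{l:dg}
The derivative of $g$ at $(y,t)$ in the direction $(v,h)\in\RR^{n+1}\times\RR$ is
\begin{equation}\label{e:dg}
dg_{(y,t)}(v,h)=-\int\psi_{y,t}\,\langle X,\nn\rangle\,\rho_{y,t}\,,\quad\text{where }X=v+\frac{h\,(x-y)}{2t}\,.
\end{equation}
\end{Lem}

\begin{proof}
We have $\dv X^T=\frac{nh}{2t}-H\langle X,\nn\rangle$ and $D\rho_{y,t}=-\frac{x-y}{2t}\,\rho_{y,t}$. Therefore
\begin{equation}
\dv\left(\rho_{y,t}\,X^T\right)=\left(\frac{nh}{2t}-\frac{\langle x-y,X\rangle}{2t}\right)\rho_{y,t}-\psi_{y,t}\,\langle X,\nn\rangle\,\rho_{y,t}\,.
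\end{equation}
The first term on the right is minus the derivative of $\rho_{y,t}$ with respect to $(y,t)$ in the direction $(v,h)$. Since $|H|\le|x|/2$, both $\rho_{y,t}X^T$ and its divergence are integrable. The divergence theorem, applied with the cutoffs $\eta_j$, then shows that the left side integrates to zero.
\end{proof}

\begin{Cor}\label{c:paths}
For each $(y,t)$, the function $r\mapsto g\left(ry,1+r^2(t-1)\right)$ is non-increasing on $[0,1]$. In particular, $\lambda(\Sigma)=g(0,1)<\infty$.
\end{Cor}

\begin{proof}
The choice $(v,h)=(y/2,t-1)$ gives $X=\frac x2-\frac{x-y}{2t}$, and so $\langle X,\nn\rangle=\psi_{y,t}$. Thus, at every point $(y,t)$,
\begin{equation}
dg_{(y,t)}\left(\frac y2,t-1\right)=-\int\psi_{y,t}^2\,\rho_{y,t}\le0\,.
\end{equation}
For $r>0$, the velocity of the path is $2/r$ times the value of the vector field $(y/2,t-1)$ at the current point.
\end{proof}

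\subsection{The second variation}

Fix $f\in C^\infty_c(\Sigma)$. For small $s$, define the smooth function
\begin{equation}
G(s,y,t)=F_{y,t}(\Sigma_s)\,,
\end{equation}
so that $G(0,\cdot,\cdot)=g$.

\begin{Pro}\label{p:hess}
The point $(0,0,1)$ is critical for $G$, and the Hessian there, evaluated on $(\sigma,v,h)\in\RR\times\RR^{n+1}\times\RR$, is
\begin{equation}\label{e:hess}
\sigma^2\,Q(f)-\int\left(\sigma f-hH-\tfrac12\langle v,\nn\rangle\right)^2\rho-\frac14\int\langle v,\nn\rangle^2\,\rho\,.
\end{equation}
\end{Pro}

\begin{proof}
By \eqref{e:psi}, the derivative of $\psi_{y,t}$ at $(0,1)$ in the direction $(v,h)$ is
\begin{equation}
\phi=hH+\tfrac12\langle v,\nn\rangle\,.
\end{equation}

{\bf Step 1: Derivatives in $y$ and $t$.} Since $\psi_{0,1}\equiv0$, \eqref{e:dg} gives $dg_{(0,1)}=0$. For the same reason, when \eqref{e:dg} is differentiated at $(0,1)$ in a direction $(v',h')$, only the derivative of $\psi_{y,t}$ contributes. Hence
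\begin{equation}
\Hess_g\big((v,h),(v',h')\big)=-\int\left(h'H+\tfrac12\langle v',\nn\rangle\right)\big(hH+\langle v,\nn\rangle\big)\,\rho\,.
\end{equation}
A Hessian is symmetric. Inserting the directions $(v,0)$ and $(0,1)$ in both orders therefore shows that $\int H\langle v,\nn\rangle\rho=0$. It follows that
\begin{align}\label{e:gg}
\Hess_g\big((v,h),(v,h)\big)&=-\int\left(h^2H^2+\tfrac12\langle v,\nn\rangle^2\right)\rho\notag\\
&=-\int\phi^2\rho-\frac14\int\langle v,\nn\rangle^2\rho\,.
\end{align}

{\bf Step 2: Derivatives involving $s$.} The map $x\mapsto x+sf\nn$ pulls the metric of $\Sigma_s$ back to $(I+sfA)^2+s^2\,\nabla f\otimes\nabla f$. The logarithm of its Jacobian is half the trace of the logarithm of this matrix, which is
\begin{equation}
s\,fH+\frac{s^2}2\left(|\nabla f|^2-|A|^2f^2\right)+O(s^3)\,.
\end{equation}
The error term is smooth, independent of $(y,t)$, and zero off the support of $f$. Since $|x+sf\nn-y|^2=|x-y|^2+2sf\langle x-y,\nn\rangle+s^2f^2$, we get
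\begin{equation}
G(s,y,t)=\int\exp\left(sf\,\psi_{y,t}+\frac{s^2}2\Big(|\nabla f|^2-|A|^2f^2-\frac{f^2}{2t}\Big)+O(s^3)\right)\rho_{y,t}\,.
\end{equation}
Thus $\partial_sG(0,y,t)=\int f\,\psi_{y,t}\,\rho_{y,t}$. This vanishes at $(0,1)$, and its derivative there in the direction $(v,h)$ is $\int f\phi\,\rho$. Moreover, $\partial_s^2G(0,0,1)=Q(f)-\int f^2\rho$. Together with \eqref{e:gg}, this shows that the Hessian of $G$ is
\begin{equation}
\sigma^2Q(f)-\sigma^2\int f^2\rho+2\sigma\int f\phi\,\rho-\int\phi^2\rho-\frac14\int\langle v,\nn\rangle^2\rho\,,
\end{equation}
which is \eqref{e:hess}.
\end{proof}

\section{The entropy of a graph}\label{s:entropy}

Proposition \ref{p:hess} controls $F_{y,t}(\Sigma_s)$ for $(y,t)$ near $(0,1)$. The remaining centers and scales form a non-compact set, and the next lemma treats them all together.

\begin{Lem}\label{l:lip}
Let $\Phi$ be a diffeomorphism of $\RR^{n+1}$ with
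\begin{equation}
a\,|p-q|\le|\Phi(p)-\Phi(q)|\le b\,|p-q|\quad\text{for all }p,q\,,
\end{equation}
where $0<a\le b$. Then, for every hypersurface $\Gamma$ and every $(y,t)$,
\begin{equation}
F_{\Phi(y),\,a^2t}\big(\Phi(\Gamma)\big)\le(b/a)^n\,F_{y,t}(\Gamma)\,.
\end{equation}
\end{Lem}

\begin{proof}
The lower bound gives $\rho_{\Phi(y),a^2t}(\Phi(x))\le a^{-n}\rho_{y,t}(x)$. By the upper bound, $\Phi$ multiplies $n$-dimensional volume by at most $b^n$.
\end{proof}

\begin{proof}
(of Theorem \ref{t:lower}). For $0<\delta<1$, define the compact set
\begin{equation}
U_\delta=\{(y,t)\,|\,|y|^2+|t-1|\le\delta\}\,.
\end{equation}

{\bf Step 1: Centers and scales near $(0,1)$.} Since $Q(f)<0$, each of the three terms in \eqref{e:hess} is non-positive. If all three vanish, then $\sigma=0$, $\langle v,\nn\rangle\equiv0$, and $hH\equiv0$. As $\Sigma$ does not split off a line, Lemma \ref{l:split} then gives $v=0$ and $h=0$. So the Hessian is negative definite, and $G$ has a strict local maximum at $(0,0,1)$. The value there is $\lambda(\Sigma)$ by Corollary \ref{c:paths}. We can thus fix $\delta\in(0,\frac12)$ so that
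\begin{equation}\label{e:near}
G<\lambda(\Sigma)\quad\text{on }\big([-\delta,\delta]\times U_{2\delta}\big)\setminus\{(0,0,1)\}\,.
\end{equation}

{\bf Step 2: All other centers and scales.} Let $\Lambda$ be the maximum of $g$ on $\partial U_\delta$. By \eqref{e:near}, $\Lambda<\lambda(\Sigma)$. If $(y,t)\notin U_\delta$, then the path in Corollary \ref{c:paths} crosses $\partial U_\delta$ on its way from $(0,1)$ to $(y,t)$. Hence
\begin{equation}\label{e:gap}
g\le\Lambda\quad\text{outside }U_\delta\,.
\end{equation}

Since $\Sigma$ is embedded, $f\nn$ extends to a smooth vector field $V$ on $\RR^{n+1}$ with compact support. Let $K$ be its Lipschitz constant. When $K|s|<1$, the map $\Phi_s(x)=x+sV(x)$ is a diffeomorphism taking $\Sigma$ to $\Sigma_s$, and Lemma \ref{l:lip} applies to it with $a=1-K|s|$ and $b=1+K|s|$.

The map $T_s(y,t)=(\Phi_s(y),a^2t)$ is a bijection of $\RR^{n+1}\times(0,\infty)$. It tends to the identity uniformly on $U_\delta$ as $s\to0$, so $T_s(U_\delta)\subset U_{2\delta}$ for small $s$. Every point outside $U_{2\delta}$ is then the image under $T_s$ of a point outside $U_\delta$. Lemma \ref{l:lip} and \eqref{e:gap} now give
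\begin{equation}\label{e:far}
G(s,\cdot,\cdot)\le\left(\frac{1+K|s|}{1-K|s|}\right)^n\Lambda\quad\text{outside }U_{2\delta}\,.
\end{equation}

For small $s\ne0$, the right side of \eqref{e:far} is less than $\lambda(\Sigma)$. By \eqref{e:near}, so is the maximum of $G(s,\cdot,\cdot)$ on the compact set $U_{2\delta}$. Therefore $\lambda(\Sigma_s)<\lambda(\Sigma)$.
\end{proof}

\section{The classification of self-shrinkers with $Q\ge0$}\label{s:rigid}

\subsection{Simons' identity}

Every hypersurface in $\RR^{n+1}$ satisfies the Codazzi equation $(\nabla_XA)Y=(\nabla_YA)X$ and Simons' identity (\cite{S}; see lemma 2.1 in \cite{H1})
\begin{equation}\label{e:simons0}
\Delta A=\nabla^2H+HA^2-|A|^2A\,.
\end{equation}
On a self-shrinker this takes the following well known form, \cite{H2}, \cite{CM}.

\begin{Lem}\label{l:simons}
If $\Sigma$ is a self-shrinker, then
\begin{equation}\label{e:simons}
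\nabla H=\tfrac12\,A\,x^T\quad\text{and}\quad\cL A=\left(\tfrac12-|A|^2\right)A\,.
\end{equation}
\end{Lem}

\begin{proof}
The first equation is the derivative of \eqref{e:shrinker}. Differentiating again, and using the Codazzi equation and $\nabla_Xx^T=X-2H\,AX$, gives
\begin{equation}
\nabla^2H=\tfrac12\,\nabla_{x^T}A+\tfrac12\,A-HA^2\,.
\end{equation}
Substituting this into \eqref{e:simons0} gives the second.
\end{proof}

\subsection{Self-shrinking curves}

The next lemma is due to Abresch and Langer, \cite{AbL}; cf. \cite{EW}, \cite{An}. We include a proof for completeness. The conserved quantity in it appears in section 10 of \cite{CM}, and the use of the equation for $(H^2)'$ follows \cite{ChZ}, \cite{Ma}.

\begin{Lem}\label{l:curve}
A self-shrinker $\Gamma\subset\RR^2$ is either a line through the origin or $\Sp^1$.
\end{Lem}

\begin{proof}
For a curve, \eqref{e:simons} says that $\nabla H=H\,\nabla|x|^2/4$. Thus $H=c\,\e^{|x|^2/4}$ for a constant $c$. If $c=0$, then $\Gamma$ is a line through the origin. Otherwise, choose $\nn$ so that $c>0$. Since $H\le|x|/2$, the curve is bounded and hence compact. It is therefore a simple closed curve with positive curvature, and we can parametrize it by the angle $\theta\in\RR/2\pi\ZZ$ of $\nn$.

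Denote $\theta$ derivatives by primes, so that $x'=\nn'/H$ and $\nn''=-\nn$. Differentiating $2H=\langle x,\nn\rangle$ twice gives
\begin{equation}\label{e:ode}
H''+H=\frac1{2H}\,.
\end{equation}
It follows that $z=H'$ and $w=(H^2)'=2Hz$ satisfy
\begin{equation}
z''+\left(1+\frac1{2H^2}\right)z=0\quad\text{and}\quad w''+\left(4-\frac1{H^2}\right)w=0\,.
\end{equation}
Suppose that $H$ is not constant. Then $z$ and $w$ have the same zeros, and these are simple, so their number $N$ in $\RR/2\pi\ZZ$ is even. By Sturm comparison, consecutive zeros are less than $\pi$ apart (from the first equation) and more than $\pi/2$ apart (from the second). Hence $2<N<4$, which is impossible. So $H$ is constant, and then so is $|x|$. By \eqref{e:ode}, $H=1/\sqrt2$, and thus $\Gamma=\Sp^1$.
\end{proof}

\subsection{Using $|A|$ as a test function}

If $u$ is smooth and $\eta\in C^\infty_c(\Sigma)$, then $|\nabla(\eta u)|^2=u^2|\nabla\eta|^2+\langle\nabla(\eta^2u),\nabla u\rangle$. Integrating by parts gives
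\begin{equation}\label{e:ibp}
Q(\eta u)=\int u^2|\nabla\eta|^2\rho-\int\eta^2\left(u\,\cL u+\left(|A|^2-\tfrac12\right)u^2\right)\rho\,.
\end{equation}

\begin{proof}
(of Theorem \ref{t:rigid}). If $A\equiv0$, then $\Sigma$ is a hyperplane through the origin. Otherwise, let $\Omega$ be a connected component of $\{A\ne0\}$, and set $\tau=A/|A|$ on $\Omega$.

{\bf Step 1: $\tau$ is parallel.} Letting $j\to\infty$ in $Q(\eta_j)\ge0$ gives, by Fatou's lemma,
\begin{equation}\label{e:L2}
\int|A|^2\rho\le\frac12\int\rho<\infty\,.
\end{equation}
Next, fix $\epsilon>0$ and set $u=(|A|^2+\epsilon)^{1/2}$. By \eqref{e:simons},
\begin{equation}
u\,\cL u+|\nabla u|^2=\tfrac12\,\cL|A|^2=|\nabla A|^2+\left(\tfrac12-|A|^2\right)|A|^2\,,
\end{equation}
and therefore
\begin{equation}\label{e:Lu}
u\,\cL u+\left(|A|^2-\tfrac12\right)u^2\ge|\nabla A|^2-|\nabla u|^2-\frac\epsilon2\,.
\end{equation}
Since $u\,\nabla u=\langle A,\nabla A\rangle$, we have $|\nabla u|\le|\nabla A|$ everywhere and $|\nabla u|\le|\nabla|A||$ on $\Omega$. Also, since $|\tau|=1$, we have $|\nabla A|^2=|\nabla|A||^2+|A|^2|\nabla\tau|^2$ on $\Omega$. Combining these with \eqref{e:ibp}, \eqref{e:Lu}, and $Q(\eta_ju)\ge0$ gives
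\begin{equation}
\int_\Omega\eta_j^2\,|A|^2\,|\nabla\tau|^2\rho\le\frac1{j^2}\int\left(|A|^2+\epsilon\right)\rho+\frac\epsilon2\int\rho\,.
\end{equation}
By \eqref{e:L2}, the right side tends to zero as $j\to\infty$ and $\epsilon\to0$. Hence $\nabla\tau=0$ on $\Omega$. In particular, the trace of $\tau$ and its rank $k\ge1$ are constant on $\Omega$.

{\bf Step 2: $A$ vanishes nowhere.} Since $A=|A|\,\tau$ with $\tau$ parallel, the Codazzi equation on $\Omega$ becomes
\begin{equation}
\langle\nabla|A|,X\rangle\,\tau Y=\langle\nabla|A|,Y\rangle\,\tau X\,.
\end{equation}
At a point where $\nabla|A|\ne0$, taking $X=\nabla|A|$ shows that $\tau$ vanishes on $X^\perp$, so that $k=1$. Thus, if $k\ge2$, then $|A|$ is constant on $\Omega$. If $k=1$, then $|A|=|H|$, and \eqref{e:simons} gives $|\nabla|A||\le\frac12|x|\,|A|$. In either case,
\begin{equation}
|\nabla\log|A||\le\tfrac12\,|x|\quad\text{on }\Omega\,.
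\end{equation}
So $|A|$ cannot tend to zero along a path of finite length in $\Omega$. As $\Sigma$ is connected, $\Omega=\Sigma$.

{\bf Step 3: Splitting off the kernel.} We use parallel transport, as in the rank one case in section 10 of \cite{CM}. Let $W$ be the kernel of $A$ at some point $p$. Take a vector in $W$ and extend it to a parallel field $v$ along a curve $\gamma$ in $\Sigma$ starting at $p$. Since $\tau$ is parallel, $Av=0$ along $\gamma$, and so
\begin{equation}
D_{\gamma'}v=-\langle A\gamma',v\rangle\,\nn=0\,.
\end{equation}
Thus $v$ is constant in $\RR^{n+1}$, and $W$ is tangent to $\Sigma$ everywhere. By Lemma \ref{l:split}, $\Sigma=\Sigma'\times W$, where $\Sigma'\subset\RR^{k+1}$ is a self-shrinker on which $A$ is invertible.

If $k=1$, then $\Sigma'=\Sp^1$ by Lemma \ref{l:curve}. If $k\ge2$, then $H=|A|\tr\tau$ is constant by Step 2, so \eqref{e:simons} gives $x^T=0$ on $\Sigma'$. Therefore $\Sigma'$ is a round sphere centered at the origin, and its radius is $\sqrt{2k}$ by \eqref{e:shrinker}.
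\end{proof}

\begin{Rem}
The hypothesis $Q\ge0$ was used only on the functions $\eta_j$ and $\eta_j\,(|A|^2+\epsilon)^{1/2}$. So $Q$ is negative on one of these explicit functions whenever $\Sigma$ is not one of the $\Sp^k\times\RR^{n-k}$.
\end{Rem}

\section{The classification of stable self-shrinkers}

\subsection{Entropy-stable self-shrinkers}

\begin{proof}
(of Theorem \ref{t:main}). We first prove (2). Theorem \ref{t:rigid} gives $f\in C^\infty_c(\Sigma)$ with $Q(f)<0$. By Theorem \ref{t:lower}, we can take $u=sf$ for any sufficiently small $s\ne0$.

For (1), let $W$ be the space of all $v$ with $\langle v,\nn\rangle\equiv0$. Since $\Sigma$ is not a hyperplane, $\dim W=n-k$ with $k\ge1$. By Lemma \ref{l:split}, $\Sigma=\Sigma'\times W$, where the self-shrinker $\Sigma'\subset\RR^{k+1}$ does not split off a line and is not $\Sp^k$. Part (2) gives a function $u'$ on $\Sigma'$ with $\|u'\|_{C^m}<\epsilon$ whose graph $\Gamma$ has $\lambda(\Gamma)<\lambda(\Sigma')$. Extend $u'$ to a function $u$ on $\Sigma$ that is constant along $W$. Then $u$ has the same $C^m$ norm, and its graph is $\tilde\Sigma=\Gamma\times W$. The Gaussian on $W$ has integral one for every center and scale, so taking the product with $W$ does not change the entropy. Hence
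\begin{equation}
\lambda(\tilde\Sigma)=\lambda(\Gamma)<\lambda(\Sigma')=\lambda(\Sigma)\,.
\end{equation}

Finally, let $M_r$, $r\ge0$, be a MCF with $M_0=\tilde\Sigma$. Huisken's monotonicity formula (\cite{H2}; see \cite{I} for weak flows) states that $F_{y,t}(M_r)\le F_{y,t+r}(M_0)$. Thus $\lambda(M_r)\le\lambda(\tilde\Sigma)$. Entropy is unchanged by translations and dilations, and each $F_{y,t}$ is lower semi-continuous under weak convergence of measures. Therefore every time slice of every tangent flow has entropy at most $\lambda(\tilde\Sigma)$, and so cannot be $\Sigma$.
\end{proof}

\begin{proof}
(of Theorem \ref{t:R3}). By Lemmas \ref{l:split} and \ref{l:curve}, a self-shrinker in $\RR^3$ that splits off a line is a plane or a cylinder. So part (2) of Theorem \ref{t:main} applies to $\Sigma$.
\end{proof}

\subsection{Mean convex and $F$-stable self-shrinkers}

We close by recovering theorems 0.17 and 0.16 of \cite{CM} for smooth self-shrinkers; neither was used above. Since $(0,0,1)$ is critical for $G$, a self-shrinker is \emph{$F$-stable} in the sense of \cite{CM} exactly when, for each $f\in C_c^\infty(\Sigma)$, some choice of $(v,h)$ makes \eqref{e:hess} non-negative with $\sigma=1$.

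\begin{Cor}\label{c:extra}
Let $\Sigma$ be a self-shrinker.
\begin{enumerate}
\item If $H\ge0$, then $\Sigma=\Sp^k\times\RR^{n-k}$ for some $k$.
\item If $\Sigma$ is $F$-stable, then it is $\Sp^n$ or a hyperplane.
\end{enumerate}
\end{Cor}

\begin{proof}
Tracing \eqref{e:simons} gives $\cL H=(\frac12-|A|^2)H$. In (1), the strong maximum principle therefore gives $H\equiv0$ or $H>0$. The first case is covered by Lemma \ref{l:split}. In the second, \eqref{e:ibp} with $u=H$ and $\eta=f/H$ shows that $Q(f)\ge0$ for all $f$, and Theorem \ref{t:rigid} applies.

In (2), $Q\ge0$ by \eqref{e:hess}, so $\Sigma=\Sp^k\times\RR^{n-k}$. Suppose that $0<k<n$, so that $|A|^2=\frac12$. Let $z$ be a coordinate on $\RR^{n-k}$ and take $f=\eta_jz$. This is odd in $z$, while $H$ and $\langle v,\nn\rangle$ are even. For every $(v,h)$, the expression \eqref{e:hess} with $\sigma=1$ is thus at most $\int(|\nabla f|^2-f^2)\rho$. As $j\to\infty$, this tends to $\int(1-z^2)\rho=-\int\rho<0$, contradicting $F$-stability.
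\end{proof}

\end{document}
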